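\documentclass[prl,twocolumn,showkeys,amsmath,amssymb]{revtex4}

\begin{document}

\title{Factorized perturbation theory for hard-core liquids with discrete potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An explicit formula is derived for the first-order correction $g_1(r)$ to the structure of a hard-core liquid under a pair perturbation of any finite range. It needs only the pair structure of the reference fluid, and represents three- and four-particle correlations through a triangular factorization of the response. For hard rods the formula is exact at all densities. For hard spheres it is exact at contact at all densities, is exact at all distances through first order in the density, and obeys the reciprocity, stability and jump conditions. Under standard assumptions of decay and regularity, its error is bounded uniformly in the range of the potential and vanishes quadratically with the width of a narrow well. With Percus-Yevick input it has a closed form for any number of steps.
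\end{abstract}

\keywords{High-temperature expansion; Discrete potentials; Baxter factorization}

\maketitle

The appeal of perturbation theory in the study of liquids is that one calculation, on one reference system, serves for a whole family of interactions and temperatures \cite{zwanzig}. This economy is realized only when the corrections can be obtained from what is already known about the reference. The first correction to the free energy meets this requirement, since it involves nothing but the reference radial distribution function $g_0(r)$. The first correction to the structure, $g_1(r)$, does not.

For dense liquids with slowly varying attractions the omission matters little, because $g_0(r)$ is itself a good approximation \cite{wca}. It matters much more for square wells and for the core-softened models of anomalous liquids \cite{sadr,franzese}, whose steps leave sharp marks on the structure.

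The obstacle is that $g_1(r)$ depends on correlations among three and four particles \cite{bh}. Adib \cite{adib} discarded the four-particle part by a ``solvation approximation'' and modeled the rest by an excluded volume, obtaining an algebraic formula intended for high densities. The other analytic theories start from the Percus-Yevick (PY) solution for hard spheres. The first-order mean spherical approximation (FMSA) of Tang and Lu \cite{tang} gives the wrong jumps at the steps. Its exponential version \cite{hlushak} repairs the jumps but, as seen below, loses the symmetry of the response. The rational-function approximation (RFA) \cite{yuste,santos13} is nonperturbative and often accurate, but it is formulated for ranges up to two diameters and is not exact at first order in the density \cite{santos13}; its most recent form is designed for narrow shells \cite{santos26}. In a systematic comparison for step potentials \cite{truskett}, the most accurate of five theories was the reference hypernetted-chain (RHNC) equation, which must be solved numerically. None of these theories gives the exact $g_1(r)$ for potentials of general range even in one dimension, where interactions beyond nearest neighbors have likewise been treated by approximation \cite{fantoni}.

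The present paper solves the one-dimensional problem exactly [Eq.~(\ref{rods})] and uses the form of the solution to construct an explicit theory in three dimensions [Eq.~(\ref{theory})]. This theory satisfies a set of exact conditions that none of the above satisfies in full, and its error can be bounded.

Consider particles of hard-core diameter $\sigma=1$ at density $\rho$ in $d=1$ or $3$ dimensions. Let the perturbation be $\lambda U_u$, where $U_u=\sum_{i<j}u(r_{ij})$ and $u$ is bounded, piecewise continuous and of finite range. Write $g=g_0+\lambda g_1+\cdots$ at fixed $\rho$ and $\beta=1/kT$. Differentiating the average of a second pair sum $U_v$ gives
\begin{subequations}\label{exact}
\begin{equation}
 \frac{\rho\Omega}{2}\int_1^\infty v(r)\,g_1(r)\,r^{d-1}dr=-\beta\,\mathcal C[v,u],
\end{equation}
where $\Omega=2$ or $4\pi$, and $\mathcal C[v,u]$ is the thermodynamic limit of
\begin{equation}\label{cov}
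 \frac1N\left[\mathrm{Cov}(U_v,U_u)-\frac{\mathrm{Cov}(U_v,Z)\,\mathrm{Cov}(U_u,Z)}{\mathrm{Var}\,Z}\right]
\end{equation}
\end{subequations}
in the reference fluid. Here $Z$ is the particle number in the grand canonical ensemble, or the volume in the isobaric one, and the subtraction keeps the density fixed \cite{lpv,frommer}. With $\nu=(d-1)/2$, define the response kernel $K$ on $r,r'>1$ by
\begin{subequations}\label{kernel}
\begin{gather}
 r^\nu g_1(r)=-\beta\int_1^\infty K(r,r')\,r'^\nu u(r')\,dr',\\
 K(r,r')=g_0(r)\,\delta(r-r')+M(r,r').
\end{gather}
\end{subequations}
The delta function is the correlation of a pair with itself, and $M$ holds the three- and four-particle terms. Being a covariance, $K$ is symmetric and nonnegative as an operator.

Two functions derived from the reference pair structure will be needed. The first comes from the free energy $A$ of the perturbed fluid, which obeys
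\begin{align*}
 \beta\,\partial_\sigma A/N&=\tfrac12\rho\Omega\,\sigma^{d-1}g(\sigma^+),\\
 \partial_\lambda A/N&=\tfrac12\rho\Omega\int_\sigma^\infty u\,g\,r^{d-1}dr.
\end{align*}
Equating the mixed derivatives at $\lambda=0$ and $\sigma=1$ yields
\begin{equation}\label{contact}
 g_1(1^+)=-\beta\left[g_c\,u(1^+)-\int_1^\infty u\,\partial_\sigma g_0\,r^{d-1}dr\right],
\end{equation}
with $g_c=g_0(1^+)$. This is the familiar agreement of the virial and energy routes at first order \cite{gil}. Since $u$ is arbitrary, and $g_0$ depends only on $r/\sigma$ and $\rho\sigma^d$, it fixes an entire edge of the kernel:
\begin{subequations}\label{edge}
\begin{gather}
 M(r,1)=M(1,r)=g_c\,w_c(r-1),\\
 w_c(r-1)\equiv\frac{r^\nu}{g_c}\left(r\,\partial_r-d\,\rho\,\partial_\rho\right)g_0(r).
\end{gather}
\end{subequations}
The second comes from Baxter's factorization \cite{baxter} of the reference structure factor, $1/S(k)=|Q(ik)|^2$, in which $Q(s)$ is analytic and free of zeros for $\mathrm{Re}\,s\ge0$ and tends to one at infinity. Define $w_\infty$ by
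\begin{equation}\label{winf}
 Q^{-2}(s)=1+\int_0^\infty w_\infty(x)\,e^{-sx}dx.
\end{equation}
Then $S^2-1$ is the one-dimensional Fourier transform of
\begin{equation}\label{tau}
 \tau(x)=w_\infty(|x|)+\int_0^\infty w_\infty(y)\,w_\infty(y+|x|)\,dy.
\end{equation}
The symbol $Q^{-2}$ will also denote the operator $\phi(r)\mapsto\phi(r)+\int_1^r w_\infty(r-t)\phi(t)\,dt$, and $Q^{-2T}$ its transpose. The operators $Q^2$ and $Q^{2T}$ are their inverses.

For hard rods, Eq.~(\ref{cov}) can be evaluated completely. In the isobaric ensemble the distances between neighbors are independent \cite{szk}, each with Laplace transform $P_s=p\,e^{-s}/(p+s)$, where $p=\rho/(1-\rho)$ is the pressure in units of $kT$. Take $v=e^{-sr}$ and $u=e^{-s'r}$ with $s,s'>0$, for which all sums converge geometrically. The mean of $U_v/N$ is
\[
 \Gamma_s=\frac{P_s}{1-P_s}=\rho\int_1^\infty g_0(r)\,e^{-sr}dr.
\]
Two pairs of rods are correlated only if the intervals they span share $n\ge1$ neighbor distances. The shared block contributes $X^n-Y^n$ to the covariance, where $X=P_{s+s'}$ and $Y=P_sP_{s'}$. On each side of the block, either both intervals end or one of them continues for any number of neighbors. Each side therefore contributes the factor
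\[
 1+\Gamma_s+\Gamma_{s'}=\frac{1-Y}{(1-P_s)(1-P_{s'})}.
\]
Summing over $n$,
\[
 \frac{\mathrm{Cov}(U_v,U_u)}{N}=\frac{(1-Y)(X-Y)}{(1-X)(1-P_s)^2(1-P_{s'})^2}.
\]
Moreover, $\mathrm{Cov}(U_v,Z)/N=-\partial_p\Gamma_s$ and $\mathrm{Var}\,Z/N=p^{-2}$. The subtracted term is thus $\alpha Y/[(1-P_s)^2(1-P_{s'})^2]$, with $\alpha=ss'/[(p+s)(p+s')]$. The explicit form of $P_s$ gives $X-Y=\alpha X$, and using this twice,
\[
 \frac{(1-Y)(X-Y)}{1-X}-\alpha Y=\frac{\alpha(X-Y)}{1-X}=\alpha^2\,\Gamma_{s+s'}.
\]
Now $Q(s)=(p+s)(1-P_s)/s$ is the Baxter factor of the rods. Indeed, $S=(1-|P_{ik}|^2)/|1-P_{ik}|^2=|Q(ik)|^{-2}$, and $Q$ has no zeros for $\mathrm{Re}\,s\ge0$, since $|P_s|<1$ there for $s\neq0$ and $Q(0)=1+p$. Hence
\[
 \mathcal C[v,u]=Q^{-2}(s)\,Q^{-2}(s')\,\Gamma_{s+s'}.
\]
The left side is $\rho$ times the double Laplace transform of $K$. Inverting it,
\begin{equation}\label{rods}
 K=Q^{-2}\,g_0\,Q^{-2T}\qquad(d=1),
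\end{equation}
where $g_0$ acts by multiplication. This holds at every density and for perturbations reaching any number of neighbors. Setting $r'=1$ and comparing with Eq.~(\ref{edge}) also shows that $w_c=w_\infty$ for rods.

Equation~(\ref{rods}) is a Cholesky factorization, which suggests how to proceed for spheres. A positive definite kernel of the form (\ref{kernel}) with continuous $M$ can be written on any finite interval as $(1+W)g_0(1+W)^T$, where $W(r,t)=0$ for $t>r$ \cite{gohberg}. By Eq.~(\ref{edge}), the first column $W(r,1)$ is exactly $w_c(r-1)$. Far from the core $K$ becomes a convolution with symbol $S^2$, whose triangular factor is $w_\infty$. The only approximation of this paper is to interpolate between these two columns,
\begin{subequations}\label{theory}
\begin{equation}\label{W}
 W(r,t)=\chi(t)\,w_c(r-t)+[1-\chi(t)]\,w_\infty(r-t)
\end{equation}
for $r>t>1$. Here $\chi$ is any Lipschitz function with $\chi(1)=1$ that decays exponentially and stays bounded as $\rho\to0$; a natural choice is $[g_0(t)-1]/(g_c-1)$. The kernel $\tilde K=(1+W)g_0(1+W)^T$ then gives
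\begin{align}
 \psi(t)&=t^\nu u(t)+\int_t^\infty W(r,t)\,r^\nu u(r)\,dr,\label{psi}\\
 r^\nu\tilde g_1(r)&=-\beta\Big[g_0(r)\psi(r)+\!\int_1^r\! W(r,t)\,g_0(t)\psi(t)\,dt\Big].\label{g1}
\end{align}
\end{subequations}
No equation remains to be solved. The theory has the following properties.

(i) It is reciprocal, $\int v\,\tilde g_1[u]\,d\mathbf r=\int u\,\tilde g_1[v]\,d\mathbf r$, and stable, $\int u\,\tilde g_1[u]\,d\mathbf r\le0$. It also has the exact jumps: $\tilde g_1+\beta ug_0$ is continuous for $r>1$.

(ii) It gives the exact contact value $g_1(1^+)$, for every $u$ and every density.

(iii) It is exact for hard rods, for every $u$, $r$ and density.

(iv) It is exact for hard spheres through first order in $\rho$, for every $u$ and $r$.

To prove these, write $\tilde K=g_0\delta+\tilde M$, where $\tilde M$ is symmetric and, for $r\ge r'$,
\begin{equation}\label{Mtilde}
 \tilde M=W(r,r')g_0(r')+\int_1^{r'}W(r,t)\,g_0(t)\,W(r',t)\,dt.
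\end{equation}
Reciprocity is the symmetry of $\tilde K$, and stability holds because its quadratic form is $\int g_0\psi^2dt$. The part of $\tilde g_1$ due to $\tilde M$ is continuous, since Eq.~(\ref{theory}) expresses it through convolutions of bounded functions and continuous prefactors. This gives (i). Setting $r'=1$ in Eq.~(\ref{Mtilde}) reproduces Eq.~(\ref{edge}), which gives (ii). For rods $w_c=w_\infty$, so that $\tilde K$ is Eq.~(\ref{rods}), which gives (iii).

For (iv), differentiate the expansion $g=(1+f)[1+\rho\,f*f+O(\rho^2)]$ with respect to $\lambda$, where $f$ is the Mayer function. The angular integral over the hard-sphere bond $f_0$ leaves
\begin{equation}\label{low}
 M(r,r')=-2\pi\rho\,[1-(r-r')^2]_++O(\rho^2),
\end{equation}
with $[x]_+=\max(x,0)$. Equation~(\ref{edge}) then gives $w_c(x)=-2\pi\rho[1-x^2]_+$ at this order. The same expression holds for $w_\infty$ by Eq.~(\ref{tau}), because $S^2-1=2\rho\hat f_0+O(\rho^2)$ and the three-dimensional transform $\hat f_0$ is the one-dimensional transform of $-\pi[1-x^2]_+$. Hence Eq.~(\ref{Mtilde}) agrees with Eq.~(\ref{low}). By comparison, the solvation approximation retains the integral over a third particle with coefficient $\rho$ instead of $2\rho$, and so gives half of Eq.~(\ref{low}).

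The error $E=M-\tilde M$ for spheres can be bounded at finite density under two assumptions on the reference fluid. The first is that $S(k)>0$ and that the truncated correlation functions of up to four particles are bounded by a decaying exponential of the largest distance between their arguments. The second is that $g_0$, $w_\infty$ and $M$ are Lipschitz continuous on their domains. Assumptions of this kind are customary for a stable fluid, but they are not proved at liquid densities. Let $C$ and $\kappa$ denote positive constants, independent of $u$, whose values may change from line to line. Then
\begin{subequations}\label{bounds}
\begin{align}
 |E(r,r')|&\le C\,e^{-\kappa\max(r,r')},\label{far}\\
 |E(r,r')|&\le C\,[\min(r,r')-1].\label{near}
\end{align}
\end{subequations}

To obtain Eq.~(\ref{far}), work in the grand canonical ensemble with periodic boundaries, set $u=v=0$ inside the core, and write the microscopic density as $\rho+\delta\rho$. Then $U_u=\frac12\iint u\,\delta\rho\,\delta\rho$, up to terms affine in the particle number, which cancel in Eq.~(\ref{cov}). The covariance of two such quadratic forms consists of products of second cumulants of the density and of one fourth cumulant. As in the long-range expansion of Ref.~\cite{lsb}, the products contribute to $K$
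\begin{multline*}
 \frac2\pi\int_0^\infty S(k)^2\sin kr\,\sin kr'\,dk\\
 =\delta(r-r')+\tau(r-r')-\tau(r+r').
\end{multline*}
The fourth cumulant is a sum of truncated correlation functions with some arguments identified. Identifying one pair with the other gives $(g_0-1)\delta(r-r')$. Each remaining term involves a cluster containing both a distance $r$ and a distance $r'$, and is therefore bounded by $Ce^{-\kappa\max(r,r')}$. So is the subtracted term of Eq.~(\ref{cov}), a product of two third cumulants, one containing each distance.

The function $w_\infty$ decays exponentially by the Wiener-L\'evy theorem \cite{krein}, because $S-1$ is the transform of an exponentially decaying function and $S$ does not vanish. Thus $\tau$ decays exponentially as well, and
\[
 M(r,r')=\tau(r-r')+O(e^{-\kappa\max(r,r')}).
\]
In particular $w_c$ decays exponentially, by Eq.~(\ref{edge}). It follows that $W(r,t)-w_\infty(r-t)=O(e^{-\kappa t}e^{-\kappa(r-t)})$, while $g_0(t)-1=O(e^{-\kappa t})$. For $r\ge r'$, compare Eq.~(\ref{Mtilde}) with Eq.~(\ref{tau}) written as
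\[
 \tau(r-r')=w_\infty(r-r')+\int_{-\infty}^{r'}\! w_\infty(r-t)\,w_\infty(r'-t)\,dt.
\]
Their difference is at most a constant times
\[
 e^{-\kappa r}+\int_1^{r'}\!e^{-\kappa(r+r'-t)}dt+\int_{-\infty}^1\!e^{-\kappa(r+r'-2t)}dt\le Ce^{-\kappa r},
\]
which proves Eq.~(\ref{far}). The decay of $W$ also makes Eq.~(\ref{Mtilde}) uniformly Lipschitz. Since $E$ vanishes on the edges $r=1$ and $r'=1$, Eq.~(\ref{near}) follows.

Inserting these bounds in Eq.~(\ref{kernel}) gives, for $|u|\le\varepsilon$,
\begin{equation}\label{gerror}
 |g_1(r)-\tilde g_1(r)|\le C\beta\varepsilon\times
 \begin{cases}
 e^{-\kappa r}&\text{for any range},\\
 \delta^2&\text{for range }1+\delta\le2.
 \end{cases}
\end{equation}

The freedom in $\chi$ can gain one more power of $\delta$ inside a narrow well. Suppose the functions above are twice continuously differentiable near contact, and $w_c(0)\ne w_\infty(0)$. By symmetry and Eq.~(\ref{edge}), $\partial_{r'}M=g_cw_c'(0)$ at $r=r'=1$. Equation~(\ref{Mtilde}) has the same derivative there if
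\begin{equation}\label{slope}
 \chi'(1)=\frac{2w_c'(0)-w_c(0)^2-w_c(0)\,g_0'(1)/g_c}{w_c(0)-w_\infty(0)}.
\end{equation}
With this choice $|E|\le C(r-1)(r'-1)$ near contact, and the error inside the well is $O(\delta^3)$.

For discrete potentials the theory takes a closed form when the PY solution is used for the reference. With $\eta=\pi\rho/6$, the Laplace transform of $rg_0$ and the Baxter factor are \cite{wertheim,baxter}
\[
 G(s)=\frac{sLe^{-s}}{B+12\eta Le^{-s}},\qquad Q(s)=\frac{B+12\eta Le^{-s}}{(1-\eta)^2s^3},
\]
where $L=(1+\eta/2)s+1+2\eta$ and
\[
 B=(1-\eta)^2s^3+6\eta(1-\eta)s^2+18\eta^2s-12\eta(1+2\eta).
\]
For this input the two columns in Eq.~(\ref{W}) coincide, just as they do for rods. To see this, put $\mathcal D=3\eta\,\partial_\eta+s\,\partial_s$. The transform of $r(r\partial_r-3\eta\partial_\eta)g_0$, including the delta function at contact, is $-(\mathcal D+2)G$. By Eq.~(\ref{edge}) it equals $g_ce^{-s}[1+\hat w_c(s)]$, where $\hat w_c$ is the Laplace transform of $w_c$. Differentiation gives
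\[
 -(\mathcal D+2)G=se^{-s}\,\frac{L\,(s-3+\mathcal D)B-B\,\mathcal DL}{(B+12\eta Le^{-s})^2},
\]
with $\mathcal DL=(1+2\eta)s+6\eta$ and
\begin{multline*}
 (s-3+\mathcal D)B=(1-\eta)^2s^4+12\eta(1-\eta)s^2\\
 +12\eta(4\eta-1)s-72\eta^2.
\end{multline*}
On multiplying out, all powers below the fifth cancel in the numerator, leaving $(1-\eta)^2(1+\eta/2)s^5$. Since $g_c=(1+\eta/2)/(1-\eta)^2$, the result is $g_ce^{-s}Q^{-2}$. Hence $w_c=w_\infty$, the function $\chi$ drops out, and $\tilde K=Q^{-2}g_0Q^{-2T}$ in three dimensions too.

Let the potential be $-\varepsilon_i$ on the step ending at $r_i$, for $i=1,\dots,n$, and put $\varepsilon_{n+1}=0$. Equation~(\ref{psi}) becomes
\begin{equation}\label{steps}
 \psi(t)=\sum_{r_i>t}(\varepsilon_{i+1}-\varepsilon_i)\left[r_i\,\omega_1(r_i-t)-\omega_2(r_i-t)\right],
\end{equation}
where $\omega_m$ has Laplace transform $Q^{-2}/s^m$. Expanding in powers of $e^{-s}$ gives, for $x>0$ and $m=0,1,2$,
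\begin{multline}\label{omega}
 \omega_m(x)=(1-\eta)^4\sum_{0\le j<x}(j+1)(-12\eta)^j\\
 \times\sum_{B(s)=0}\mathrm{Res}\,\frac{s^{6-m}L^je^{s(x-j)}}{B^{j+2}}.
\end{multline}
The kernel in Eq.~(\ref{g1}) is $W(r,t)=\omega_0(r-t)$. The integrand there is piecewise a sum of exponentials times polynomials, divided by $t$, so $\tilde g_1$ reduces to elementary functions and exponential integrals. Properties (i) and (iv) persist with PY input, and (ii) becomes exact agreement between the virial and energy routes at first order. The bounds (\ref{bounds}) refer to exact input, and do not include the error of the PY reference.

This form allows a direct comparison with the integral equations. When the reference direct correlation function vanishes outside the core, the linearized Ornstein-Zernike relation reads $r^\nu c_1=Q^{2T}Q^2(r^\nu g_1)$ for $r>1$. The closure $c_1=-\beta u$ gives the FMSA kernel $K_F=Q^{-2}Q^{-2T}$, which lacks the factor $g_0$ on its delta function. The exponential FMSA places $g_0$ on the left, $g_0K_F$, and the PY closure places it on the right, $K_Fg_0$. Neither is symmetric. The exact result for rods shows that $g_0$ belongs between the two factors.

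The RHNC closure, $c_1=-\beta u+(1-g_0^{-1})g_1$, gives $K^{-1}=Q^{2T}Q^2+g_0^{-1}-1$, whereas the exact inverse for rods is $Q^{2T}g_0^{-1}Q^2$. At low density $g_0^{-1}-1\simeq-\rho[2-r]_+$, and $Q^2-1$ has kernel $2\rho$ on $0<r-t<1$. The RHNC inverse therefore misses the kernel $-2\rho^2[2-\max(r,r')]_+$ at leading order. This kernel has infinite rank, so it cannot be recovered by optimizing the reference diameter, which changes the response by a term of rank one.

The structural theory also fixes the second-order free energy, $A_2/N=(\rho/4)\int u\,g_1\,d\mathbf r$ \cite{bh}, as the integral of a square:
\begin{equation}\label{A2}
 \tilde A_2/N=-\frac{\beta\rho\Omega}{4}\int_1^\infty g_0(t)\,\psi(t)^2\,dt.
\end{equation}
This is exact for rods. For spheres it is exact through the third virial coefficient. Under the assumptions leading to Eq.~(\ref{bounds}), its error is bounded independently of the range $r^*$, while for a wide square well $A_2/N\simeq-(\pi/3)\beta\rho\varepsilon^2S(0)^2r^{*3}$. For a narrow well $A_2$ is of order $\delta$, and the error is $O(\delta^3)$, or $O(\delta^4)$ with Eq.~(\ref{slope}). The latter order is that of the blip expansion \cite{awc}, which, however, is restricted to narrow perturbations.

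\begin{table}
\caption{The quantity $-A_2/(N\beta\varepsilon^2)$ for a square well of range $r^*$, with PY input in all theories. For $r^*=2$ it equals $14\eta-b_2\eta^2+b_3\eta^3+\cdots$. The first row is from the exact virial coefficients \cite{katsura} and from the fit to Monte Carlo data in Ref.~\cite{bh}. The other rows were evaluated by hand from power series, with Simpson's rule for the last two columns. The RFA is that of Ref.~\cite{santos13}, expanded to first order in $\beta\varepsilon$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{$r^*=2$} & \multicolumn{2}{c}{$r^*=1.5$}\\
 & $b_2$ & $b_3$ & $\rho=0.5$ & $\rho=0.85$\\
\hline
Exact or Monte Carlo & 127.5 & 479.5 & 0.31 & 0.27\\
Eq.~(\ref{A2}) & 127.5 & 490 & 0.31 & 0.30\\
RFA & 118 & 443 & 0.31 & 0.30\\
Exponential FMSA, PY & 127.5 & 534 & 0.31 & 0.09\\
FMSA & 136 & 648 & 0.29 & 0.31\\
Excluded volume \cite{adib} & -- & -- & 0.38 & 0.49\\
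\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} compares Eq.~(\ref{A2}) with published values; it is an illustration, and none of the results above depends on it. The first virial coefficient that the theory does not reproduce, $b_3$, is in error by $2\%$, against $8\%$ or more for the other theories listed. At the liquid density $\rho=0.85$ considered in Ref.~\cite{adib}, the error is about $12\%$, similar to that of the RFA, against roughly $80\%$ for the excluded-volume formula. (The errors near $10\%$ plotted in that reference are those of the solvation approximation evaluated by simulation.)

Equation~(\ref{theory}) appears to be the first explicit expression for $g_1(r)$ that has properties (i)--(iv) together, and it carries error bounds for both narrow and wide potentials. It builds on Baxter's factorization and on its use by Tang and Lu. The new elements are the exact solution (\ref{rods}), the determination of a triangular factor from its two known columns, and the coincidence of these columns for the PY fluid. In three dimensions the theory remains an approximation: the bounds (\ref{bounds}) are conditional, their constants have not been computed, and no claim is made that it is numerically closer than the RFA or the RHNC equation at every state. Because the PY form is inverted at once by $Q^{2T}g_0^{-1}Q^2$, it also gives, to first order, the potential that produces a prescribed change in structure, which may be useful in designing liquids with several length scales.

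\begin{thebibliography}{99}
\bibitem{zwanzig} R. W. Zwanzig, J. Chem. Phys. \textbf{22}, 1420 (1954).
\bibitem{wca} J. D. Weeks, D. Chandler, and H. C. Andersen, J. Chem. Phys. \textbf{54}, 5237 (1971).
\bibitem{sadr} M. R. Sadr-Lahijany, A. Scala, S. V. Buldyrev, and H. E. Stanley, Phys. Rev. Lett. \textbf{81}, 4895 (1998).
\bibitem{franzese} G. Franzese, G. Malescio, A. Skibinsky, S. V. Buldyrev, and H. E. Stanley, Nature \textbf{409}, 692 (2001).
\bibitem{bh} J. A. Barker and D. Henderson, Rev. Mod. Phys. \textbf{48}, 587 (1976).
\bibitem{adib} A. B. Adib, arXiv:cond-mat/0612674.
\bibitem{tang} Y. Tang and B. C.-Y. Lu, J. Chem. Phys. \textbf{99}, 9828 (1993); \textbf{100}, 3079 (1994); \textbf{100}, 6665 (1994).
\bibitem{hlushak} S. P. Hlushak, P. A. Hlushak, and A. Trokhymchuk, J. Chem. Phys. \textbf{138}, 164107 (2013).
\bibitem{yuste} S. B. Yuste and A. Santos, J. Chem. Phys. \textbf{101}, 2355 (1994); A. Santos, S. B. Yuste, and M. L\'opez de Haro, Condens. Matter Phys. \textbf{15}, 23602 (2012).
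\bibitem{santos13} A. Santos, S. B. Yuste, M. L\'opez de Haro, M. B\'arcenas, and P. Orea, J. Chem. Phys. \textbf{139}, 074505 (2013).
\bibitem{santos26} A. Santos, S. B. Yuste, A. M. Montero, and M. L\'opez de Haro, arXiv:2609.34914.
\bibitem{truskett} K. B. Hollingshead and T. M. Truskett, arXiv:1407.8060.
\bibitem{fantoni} R. Fantoni and A. Santos, arXiv:1708.07477.
\bibitem{lpv} J. L. Lebowitz, J. K. Percus, and L. Verlet, Phys. Rev. \textbf{153}, 250 (1967).
\bibitem{frommer} F. Frommer and M. Hanke, arXiv:2607.00587.
\bibitem{gil} See, e.g., A. Gil-Villegas \emph{et al.}, J. Chem. Phys. \textbf{106}, 4168 (1997).
\bibitem{baxter} R. J. Baxter, Aust. J. Phys. \textbf{21}, 563 (1968).
\bibitem{szk} Z. W. Salsburg, R. W. Zwanzig, and J. G. Kirkwood, J. Chem. Phys. \textbf{21}, 1098 (1953).
\bibitem{gohberg} I. C. Gohberg and M. G. Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space} (American Mathematical Society, Providence, 1970).
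\bibitem{lsb} J. L. Lebowitz, G. Stell, and S. Baer, J. Math. Phys. \textbf{6}, 1282 (1965).
\bibitem{krein} M. G. Krein, Amer. Math. Soc. Transl. Ser. 2 \textbf{22}, 163 (1962).
\bibitem{wertheim} M. S. Wertheim, Phys. Rev. Lett. \textbf{10}, 321 (1963).
\bibitem{awc} H. C. Andersen, J. D. Weeks, and D. Chandler, Phys. Rev. A \textbf{4}, 1597 (1971).
\bibitem{katsura} S. Katsura, Phys. Rev. \textbf{115}, 1417 (1959); \textbf{118}, 1667 (1960).
\end{thebibliography}

\end{document}
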